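\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\overline{\Lambda}}

\title{Hyperbolic surfaces are determined by their admissible cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact hyperbolic surface with geodesic boundary, the infinitesimal deformations that uniformly lengthen all closed geodesics form a convex cone. We prove that for orientable surfaces this cone determines the metric: every linear isomorphism between two such cones is a multiple of the differential of an isometry. The only exceptions are the spheres with three and four holes. We also prove a global counterpart, with no regularity assumption: every bijection between deformation spaces that preserves the relation ``uniformly longer'' is induced by a homeomorphism of surfaces.
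\end{abstract}

\section{Introduction}

Let $\Pi$ be a compact surface with nonempty boundary and negative Euler characteristic. Its hyperbolic metrics with geodesic boundary, taken up to isotopy, form a manifold $\D(\Pi)$. Since the boundary lengths are free, a metric $m$ can be deformed so that all closed geodesics become longer. The tangent vectors that achieve this at a uniform rate are called \emph{admissible}, and they form an open convex cone $\Lambda(m)$. By a theorem of Goldman, Labourie and Margulis \cite{GLM}, this cone and its opposite parametrize the Margulis spacetimes whose linear holonomy is the holonomy of $m$.

The general descriptions of this cone are combinatorial. Danciger, Gu\'eritaud and Kassel \cite{DGK2} triangulate it by the arc complex, using strip deformations. Gu\'eritaud and Panda \cite{GP} treat the four families of spiked surfaces with finite arc complex, where the closed cone is a polyhedron, and they list all its faces. In both works the combinatorial answer does not depend on the metric. This leaves the question of how much of the metric is recorded in the shape of the cone.

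We show that all of it is. We also study the partial order on $\D(\Pi)$ obtained by comparing the lengths of all closed geodesics, of which $\Lambda(m)$ is the infinitesimal version.

\begin{theorem}\label{thm:intro}
Suppose that $\Pi$ is orientable and is not a sphere with three or four holes.
\begin{enumerate}
\item The cone $\Lambda(m)$, up to linear isomorphism, determines the hyperbolic surface $(\Pi,m)$ up to isometry.
\item The ordered set $\D(\Pi)$ determines $\Pi$, and all its automorphisms are induced by homeomorphisms of $\Pi$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{thm:cone} and \ref{thm:order}. For these surfaces they have the following consequences.

(1) The projective automorphism group of the projectivized admissible cone is finite, and it consists of the maps induced by isometries of $(\Pi,m)$.

(2) The moduli space of Margulis spacetimes with linear holonomy $m$, viewed only as a convex projective domain, determines that holonomy up to conjugation and change of marking.

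(3) Thurston's quantity $\log\sup_\delta l_\delta(q)/l_\delta(p)$ takes both signs on $\D(\Pi)$. Every bijection of $\D(\Pi)$ that preserves it, or merely preserves its sign, is a mapping class.

\noindent
Theorem \ref{thm:cone} fails for both excluded surfaces (Appendix \ref{app:exceptions}). We do not treat nonorientable surfaces or surfaces with spikes.

The model for Theorem \ref{thm:intro}(1) is Royden's theorem on the Teichm\"uller norm \cite{Roy}. The closest results concern Thurston's norm \cite{Thu} on the Teichm\"uller space of a closed or cusped surface. Its unit ball determines the surface, by Dumas, Lenzhen, Rafi and Tao \cite{DLRT} for the punctured torus, and by Pan \cite{Pan} and Huang, Ohshika and Papadopoulos \cite{HOP} in general; see also \cite{OP}. Walsh \cite{Wal} had determined the isometries of Thurston's metric. We take two ideas from this work: matching facets with curves in order to apply a rigidity theorem for a graph of curves, and reading lengths from exponentially small features of a convex body. Our data are weaker, since a cone gives only the ray spanned by the differential of each length function, with no normalization. For the one-holed torus, the sides of the cone were described by Goldman, Labourie, Margulis and Minsky and by Gu\'eritaud; see \cite{Gue}. Theorem \ref{thm:intro}(2) is modelled on the theorem of Alexandrov \cite{Ale} and Zeeman \cite{Zee} about the causal order of Minkowski space.

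\subsection*{Plan of the paper}
Section \ref{sec:defs} fixes notation and lists the known facts that we use. Section \ref{sec:main} states the two main theorems and deduces the first from two propositions. These are proved in Section \ref{sec:facets}, on the facets of the cone, and Section \ref{sec:torus}, on one-holed tori. Section \ref{sec:order} proves the theorem on the order. Appendix \ref{app:traces} collects trace identities, and Appendix \ref{app:exceptions} discusses the two exceptions.

\section{Definitions}\label{sec:defs}

\subsection{Topological type and dimension}
From now on $\Pi$ is compact, connected and orientable, of genus $g$, with $r\ge1$ boundary components and negative Euler characteristic. We call $(g,r)$ its \emph{type}. The space $\D(\Pi)$ is a ball of dimension $N=6g-6+3r$. Its tangent space $T_m$ at $m$ is the cohomology group $H^1(\pi_1\Pi,\mathfrak g)$, where $\mathfrak g$ is the space of Killing fields of the hyperbolic plane. A homeomorphism $\varphi:\Pi\to\Pi'$ induces a diffeomorphism $\varphi_*:\D(\Pi)\to\D(\Pi')$.

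\subsection{Notation}
A \emph{loop} is a nontrivial free homotopy class, and a \emph{curve} is a loop with a simple representative. A curve is \emph{peripheral} if it is a boundary component, and \emph{interior} otherwise. A loop $\delta$ has a length $l_\delta$ and a \emph{trace} $x_\delta=2\cosh(l_\delta/2)$, both functions on $\D(\Pi)$. The lengths of finitely many curves embed $\D(\Pi)$ smoothly in a Euclidean space.

Let $\ML(\Pi)$ be the space of measured laminations, with boundary components allowed as leaves, and let $\ML_0(\Pi)$ consist of those in the interior. Unless $\Pi$ has type $(0,3)$, the projectivization of $\ML_0(\Pi)$ is a sphere of positive dimension in which the interior curves are dense. The length $l_\lambda(m)$ and the differential $\dd l_\lambda(m)$ are continuous in $(\lambda,m)$ and homogeneous in $\lambda$ \cite{Ker2}. If $v\in T_m$ is represented by a variation $\dot m$ of the metric tensor, then
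\begin{equation}\label{eq:variation}
\dd l_\delta(v)=\frac12\int_\delta \dot m(\delta',\delta'),
\end{equation}
and likewise for laminations. In particular $|\dd l_\delta|=O(l_\delta)$ at a fixed metric.

For $\lambda\in\ML_0(\Pi)$, let $t_\lambda\in T_m$ be the infinitesimal earthquake along $\lambda$. It preserves $l_\lambda$. By the cosine formula \cite{Ker1}, $\dd l_\delta(t_\lambda)$ is the integral of the cosine of the intersection angle along $\delta$, against the transverse measure.

\subsection{Admissible deformations}

\begin{definition}
A vector $v\in T_m$ is \emph{admissible} if $\inf_\delta \dd l_\delta(v)/l_\delta>0$, where $\delta$ ranges over all loops. These vectors form the \emph{admissible cone} $\Lambda(m)$. For $p,q\in\D(\Pi)$ we write $p\prec q$ if $\inf_\delta l_\delta(q)/l_\delta(p)>1$, and $p\preceq q$ if $l_\delta(p)\le l_\delta(q)$ for every loop $\delta$.
\end{definition}

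The cone $\Lambda(m)$ is open, convex and nonempty. Its closure $\cL(m)$ consists of the \emph{weakly admissible} vectors, those with $\dd l_\delta(v)\ge0$ for all loops. Similarly, the relation $\prec$ is open and its closure is $\preceq$.

\begin{fact}[\cite{Thu,GK,DGK1}]\label{fact:lam}
A vector $v$ is admissible if and only if $\dd l_\lambda(v)>0$ for every nonzero $\lambda\in\ML(\Pi)$. We have $p\prec q$ if and only if $l_\lambda(p)<l_\lambda(q)$ for every nonzero $\lambda\in\ML(\Pi)$.
\end{fact}

\begin{fact}[\cite{Ker3,Thu}]\label{fact:inj}
For each $m$, the map $\lambda\mapsto\dd l_\lambda(m)$ is injective on $\ML(\Pi)$.
\end{fact}

Fact \ref{fact:inj} is usually stated for closed surfaces. Our case follows by doubling, because the differential of the length of a symmetric lamination is determined by its values on symmetric deformations. Since every nonzero $\lambda$ has $\dd l_\lambda>0$ on $\Lambda(m)$, two such laminations with proportional differentials are proportional.

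\subsection{Strip deformations}
Let $\alpha$ be a properly embedded geodesic arc. Cutting along $\alpha$ and regluing by a Killing field defines a linear map $\mathfrak g\to T_m$ that depends only on the isotopy class of $\alpha$. The result is a \emph{strip deformation} when the Killing field is a translation perpendicular to $\alpha$ that moves the two sides apart. A strip deformation strictly lengthens every closed geodesic crossing $\alpha$ and preserves the lengths of the others \cite[Observation 2.2]{DGK2}. In particular it is weakly admissible. As the geodesic representative of the arc, the axis and the speed vary, these Killing fields fill an open subset of $\mathfrak g$.

\section{Main results}\label{sec:main}

\subsection{Spread subsets}
Let $P$ be a disjoint union of curves and subsurfaces. We write $V_P\subset T_m$ for the space of deformations whose restriction to each component of $P$ is trivial. For a curve $\gamma$ this means $V_\gamma=\ker\dd l_\gamma$, and we put $F_\gamma=\cL(m)\cap V_\gamma$. The next definition is adapted from \cite{GP}.

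\begin{definition}
A disjoint union $P$ of simple closed geodesics and one-holed tori with geodesic boundary is \emph{spread} if every component of $\Pi\smallsetminus P$ meets $\partial\Pi$.
\end{definition}

The following are spread: a one-holed torus; a nonseparating curve; two disjoint curves with connected complement; a peripheral curve if $r\ge2$; and any one or two disjoint curves if $g=0$.

\subsection{Statements}
In both theorems, $\Pi'$ is an arbitrary surface as in Section \ref{sec:defs}.

\begin{theorem}\label{thm:cone}
Suppose that $\Pi$ is not of type $(0,3)$ or $(0,4)$. Let $m\in\D(\Pi)$ and $m'\in\D(\Pi')$, and let $A:T_m\to T_{m'}$ be a linear isomorphism with $A(\Lambda(m))=\Lambda(m')$. Then there are a homeomorphism $\varphi:\Pi\to\Pi'$ and a constant $\kappa>0$ such that $\varphi_*(m)=m'$ and $A=\kappa\,\dd\varphi_*$.
\end{theorem}

\begin{theorem}\label{thm:order}
Suppose that $\Pi$ is not of type $(0,3)$ or $(0,4)$. Let $\Phi:\D(\Pi)\to\D(\Pi')$ be a bijection such that $p\prec q$ if and only if $\Phi(p)\prec\Phi(q)$. Then $\Phi=\varphi_*$ for some homeomorphism $\varphi:\Pi\to\Pi'$.
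\end{theorem}

Theorem \ref{thm:cone} rests on two propositions. A \emph{facet} of $\cL(m)$ is a face of codimension one.

\begin{proposition}\label{prop:faces}
Let $m\in\D(\Pi)$.
\begin{enumerate}
\item If $P$ is spread and consists of $s$ curves and $t$ tori, then $V_P$ has codimension $s+3t$ and is spanned by $\cL(m)\cap V_P$. Every curve $\gamma$ with $V_P\subset V_\gamma$ is isotopic into $P$.
\item If two curves $\beta,\gamma$ cross and $\Sigma$ is the subsurface that they fill, then $F_\beta\cap F_\gamma\subset V_\Sigma$. The codimension of $V_\Sigma$ is $3$ if $\Sigma$ is a one-holed torus, and is larger otherwise.
\item Every facet of $\cL(m)$ is $F_\gamma$ for a unique curve $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:torus}
Let $m,m'$ be metrics on a one-holed torus $\Sigma$. Let $B:T^*_{m'}\to T^*_m$ be a linear isomorphism that carries the set of rays $\R_{>0}\,\dd l_\gamma(m')$, for $\gamma$ interior, onto the corresponding set for $m$. Then there are an isometry $\varphi:(\Sigma,m)\to(\Sigma,m')$ and a constant $\kappa>0$ such that $B\,\dd l_{\varphi(\gamma)}=\kappa\,\dd l_\gamma$ for all $\gamma$.
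\end{proposition}

\subsection{Proof of Theorem \ref{thm:cone} assuming Propositions \ref{prop:faces} and \ref{prop:torus}}

The two spaces have the same dimension $N$. Let $B:T^*_{m'}\to T^*_m$ be the transpose of $A$. By Proposition \ref{prop:faces}(3), there is a bijection $\gamma\mapsto\gamma'$ between the curves of $\Pi$ and of $\Pi'$ that define facets, such that
\[
B\,\dd l_{\gamma'}\in\R_{>0}\,\dd l_\gamma .
\]
By Proposition \ref{prop:faces}(1), all spread curves define facets.

\medskip\noindent\emph{Step 1: one-holed tori correspond to one-holed tori.}
Let $\Sigma\subset\Pi$ be a one-holed torus. The set $A(\cL(m)\cap V_\Sigma)$ spans a subspace of codimension $3$. It lies in $F_{\gamma'}$ for each of the infinitely many interior curves $\gamma$ of $\Sigma$. Two of these curves $\gamma'$ must cross. By Proposition \ref{prop:faces}(2), they fill a one-holed torus $\Sigma'$, and $A(V_\Sigma)=V_{\Sigma'}$.

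The annihilator of $V_\Sigma$ is the cotangent space of $\D(\Sigma)$. By Proposition \ref{prop:faces}(1), the facet normals that it contains come from the interior curves of $\Sigma$ and possibly from $\partial\Sigma$. By Fact \ref{fact:inj}, the ray of $\partial\Sigma$ is isolated among these rays, whereas the others are not. So $B$ matches the interior curves of $\Sigma'$ with those of $\Sigma$, and Proposition \ref{prop:torus} applies. The same holds for $A^{-1}$.

Every nonseparating curve lies in a one-holed torus, and so does every pair of curves meeting once. Hence $\gamma\mapsto\gamma'$ restricts to a bijection between nonseparating curves. This bijection preserves lengths, and it preserves the relation of meeting once in both directions. In particular, $\Pi$ has genus zero if and only if $\Pi'$ does.

\medskip\noindent\emph{Step 2: positive genus.}
Choose a chain of $2g$ curves in $\Pi$, in which consecutive curves meet once and any other two are disjoint with connected complement. By Proposition \ref{prop:faces}(1), the facets of such a disjoint pair meet in codimension $2$. By Proposition \ref{prop:faces}(2), the corresponding curves of $\Pi'$ cannot cross. So $\Pi'$ also contains a chain of $2g$ curves, and its genus is at least $g$. By symmetry the genera agree, and the value of $N$ shows that $\Pi'$ is homeomorphic to $\Pi$.

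Consider the graph whose vertices are the nonseparating curves, joined when they meet once. Schmutz Schaller \cite{Sch} proved that for $g\ge1$ every automorphism of this graph is induced by a homeomorphism. After a change of marking we may therefore assume that $\Pi'=\Pi$, and that
\begin{equation}\label{eq:match}
l_\gamma(m')=l_\gamma(m),\qquad B\,\dd l_\gamma(m')\in\R_{>0}\,\dd l_\gamma(m)
\end{equation}
for every nonseparating curve $\gamma$. A separating interior curve is the projective limit of the images of a nonseparating curve under powers of its Dehn twist. So \eqref{eq:match} extends by continuity to every nonzero element of $\ML_0(\Pi)$.

\medskip\noindent\emph{Step 3: genus zero.}
Here $\Pi$ and $\Pi'$ are spheres with the same number $r\ge5$ of holes, and all their curves define facets. By Proposition \ref{prop:faces}, two distinct curves are disjoint if and only if their facets meet in codimension $2$. The peripheral curves are those that are disjoint from all others. So $\gamma\mapsto\gamma'$ gives an isomorphism of curve graphs. For spheres with at least five holes, every such isomorphism is induced by a homeomorphism \cite{Kor,Luo}. We may thus assume that $\Pi'=\Pi$ and that $\gamma'=\gamma$ for interior curves.

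We now recover the length of an interior curve $\gamma$. Choose a four-holed sphere in which $\gamma$ is interior. Let $\beta_n$, for $n\in\Z$, be the curves in it that meet $\gamma$ twice, in their natural order. By \eqref{eq:sphere-rec},
\[
x_{\beta_n}=a_+\mu^n+a_-\mu^{-n}+e_n,\qquad \mu=e^{l_\gamma/2},
\]
where $a_\pm$ are positive smooth functions on $\D(\Pi)$. The function $e_n$ depends only on the parity of $n$. It is a function of $x_\gamma$ and of the four boundary traces, with positive partial derivatives in the latter. Denote classes modulo $\dd l_\gamma$ by a bar. Then
\[
\overline{\dd x_{\beta_n}}=\mu^n\,\overline{\dd a_+}+\overline{\dd e_n}+\mu^{-n}\,\overline{\dd a_-}.
\]
The class $\overline{\dd e_n}$ is nonzero, since distinct disjoint curves have independent differentials, and it vanishes on $t_\gamma$. On the other hand, the cosine formula gives $\dd l_{\beta_n}(t_\gamma)\to\pm2$, so $\dd a_+(t_\gamma)\ne0$. Thus $\overline{\dd e_n}$ and $\overline{\dd a_+}$ are independent.

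It follows that the lines $\R\,\overline{\dd l_{\beta_n}}$ converge as $n\to+\infty$, and that their distance to the limit is comparable to $\mu^{-n}$. The map $B$ induces a projective transformation that matches these lines for $m'$ and for $m$. A projective transformation is bi-Lipschitz, so $\mu$ has the same value at $m$ and at $m'$. Hence \eqref{eq:match} holds for all interior curves, and by continuity for every nonzero element of $\ML_0(\Pi)$.

\medskip\noindent\emph{Step 4: conclusion.}
By Lemma \ref{lem:interior} we have $m'=m$, after composing with the hyperelliptic involution if necessary in type $(1,2)$. Now $B$ is an endomorphism, and $\dd l_\lambda$ is an eigenvector for every nonzero $\lambda\in\ML_0(\Pi)$. The eigenvalue depends continuously on $\lambda$ and takes finitely many values, so it is a constant $\kappa>0$. By Lemma \ref{lem:interior} these eigenvectors span $T^*_m$, and hence $B=\kappa\,\mathrm{id}$, except in type $(1,2)$ when the two boundary curves $c_1,c_2$ have the same length.

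In that last case, $B$ fixes the rays of all interior curves, so it permutes the two remaining facet normals $\R_{>0}\,\dd x_{c_i}$. The hyperelliptic involution fixes $m$ and exchanges these rays, so we may assume that $B$ preserves each of them. The sum $\dd x_{c_1}+\dd x_{c_2}$ lies in the span of the interior differentials. Both eigenvalues are therefore $\kappa$, and again $B=\kappa\,\mathrm{id}$. \qed

\section{The facets of $\cL(m)$}\label{sec:facets}

This section proves the three parts of Proposition \ref{prop:faces} in order.

\subsection{Spread subsets}
Let $P$ be spread. Each component of $\Pi\smallsetminus P$ meets $\partial\Pi$. So there are disjoint geodesic arcs, missing $P$, that cut $\Pi$ into disks and one regular neighbourhood of each component of $P$. The group $\pi_1\Pi$ is then the free product of the fundamental groups of these components and a free group.

By the Mayer--Vietoris sequence, the restriction from $T_m$ to the direct sum of the cohomology groups of the components is onto. Its kernel $V_P$ is spanned by the regluings along the arcs. A curve contributes dimension $1$ to the direct sum and a one-holed torus contributes $3$, which gives the codimension.

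The regluings along an arc are spanned by strip deformations, and these lie in $\cL(m)\cap V_P$. Finally, if $\dd l_\gamma$ vanishes on all these strip deformations, then $\gamma$ crosses none of the arcs, so it is isotopic into $P$. This proves (1).

\subsection{Crossing curves}
Let $v\in F_\beta\cap F_\gamma$, where $\beta$ and $\gamma$ cross. Call a subgroup of $\pi_1\Pi$ \emph{rigid} if the restriction of $v$ to it is trivial.

Suppose that $h,k\in\pi_1\Pi$ have crossing axes, and that $\dd l_h(v)=\dd l_k(v)=0$. Then
\[
x_hx_k=x_{hk}+x_{hk^{-1}}.
\]
The left side is stationary, and both terms on the right have nonnegative derivative. So $x_{hk}$ is stationary too. The traces of $h$, $k$ and $hk$ are local coordinates on the irreducible characters of a free group of rank two. Hence $\langle h,k\rangle$ is rigid.

Next, let $H$ be a nonelementary rigid subgroup. Represent $v$ by the unique cocycle that vanishes on $H$. Suppose that $\dd l_k(v)=0$ and that the axis of $k$ crosses the axis of some $h_0\in H$. Choose $h_1,\dots,h_4\in H$ whose lifts to $\mathrm{SL}_2(\R)$ span the algebra of $2\times2$ matrices. For large $n$, the elements $h_0^nh_ih_0^n$ still span this algebra, and their axes are close to the axis of $h_0$, so they cross the axis of $k$. By the previous paragraph, $\tr(h\dot k)=0$ for each of these four elements $h$, where $\dot k$ is the derivative of the matrix of $k$. Thus $\dot k=0$, and $\langle H,k\rangle$ is rigid.

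Take a connected component of the preimage of $\beta\cup\gamma$ in the universal cover. Adding its lines one at a time, we find that their stabilizers generate a rigid group $H$. This group is nonelementary and normal in the stabilizer $\pi_1\Sigma$ of the component. If a cocycle $u$ vanishes on $H$, then for $k\in\pi_1\Sigma$ the vector $u(k)$ is fixed by $H$, and so is zero. Therefore $v\in V_\Sigma$.

If $\Sigma$ is a one-holed torus, then $V_\Sigma$ has codimension $3$ by (1). Otherwise, extend a pants decomposition of $\Sigma$ to one of $\Pi$. A vector in $V_\Sigma$ fixes the Fenchel--Nielsen length and twist of each interior pants curve of $\Sigma$, and the length of each boundary curve of $\Sigma$. This gives at least four independent conditions, and proves (2).

\subsection{Laminations that are not curves}\label{sec:closing}
Let $\lambda\in\ML_0(\Pi)$ be connected and not a weighted curve. Its support is minimal, and its transverse measure has no atoms. Fix a short geodesic arc $I_0$ that crosses $\lambda$. The support of $\lambda$ meets $I_0$ in a set of length zero.

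A \emph{return} is an oriented leaf segment $\sigma$ that starts and ends on $I_0$, crossing $I_0$ in the same direction at both ends. Let $[\sigma]\subset I_0$ be the arc between its endpoints, let $\lambda[\sigma]$ be the transverse measure of that arc, and let $\hat\sigma$ be the loop $\sigma\cup[\sigma]$.

Suppose that $[\sigma]$ has small length $\epsilon$. By the closing lemma, the geodesic $\hat\sigma$ shadows $\sigma$: their lengths differ by $O(\epsilon)$, and at distance $t$ from the ends of $\sigma$ their unit tangent vectors are $O(\epsilon e^{-t})$ apart. A lift of this geodesic crosses exactly the leaves that meet the corresponding lifts of $[\sigma]$. It crosses them all from the same side and at small angles. The cosine formula gives
\begin{equation}\label{eq:quake}
|\dd l_{\hat\sigma}(t_\lambda)|\ge\tfrac12\,\lambda[\sigma].
\end{equation}

\begin{lemma}\label{lem:returns}
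Let $\nu$ be a finite measure on $I_0$ that gives no mass to the support of $\lambda$. Let $w$ be a function on returns that is additive under concatenation. Suppose that along some half-leaf, the average of $w$ per unit length tends to a limit $\le0$. Then there are returns $\sigma_k$ with $\lambda[\sigma_k]>0$ and
\[
\nu[\sigma_k]=o(\lambda[\sigma_k]),\qquad w(\sigma_k)\le o(\lambda[\sigma_k]).
\]
\end{lemma}

\begin{proof}
Let $\eta>0$. Cover the support of $\lambda$ in $I_0$ by disjoint arcs of total $\nu$-measure less than $\eta\,\lambda(I_0)$. One of them, say $I$, satisfies $\nu(I)<\eta\,\lambda(I)$. Divide $I$ into three consecutive arcs $I_1,I_2,I_3$ of equal transverse measure.

By minimality, the half-leaf crosses both $I_1$ and $I_3$ in a fixed direction, with bounded gaps. So a tail of the half-leaf is a concatenation of returns of bounded length, going alternately from $I_1$ to $I_3$ and from $I_3$ to $I_1$. By the hypothesis on the average, one of them satisfies $w(\sigma)\le\eta\,\lambda(I)$. It also satisfies $\lambda[\sigma]\ge\lambda(I)/3$ and $\nu[\sigma]<\eta\,\lambda(I)$. Now let $\eta\to0$.
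\end{proof}

We can now prove (3). Let $v$ lie in the relative interior of a facet. By Fact \ref{fact:lam}, we have $\dd l_\lambda(v)=0$ for some nonzero $\lambda$. The same holds for each component of $\lambda$, so we may take $\lambda$ connected. Since $\dd l_\lambda\ge0$ on $\cL(m)$, the facet spans the hyperplane $\ker\dd l_\lambda$.

Suppose that $\lambda$ is not a weighted curve. The vector $t_\lambda$ lies in this hyperplane, so $v\pm\varepsilon t_\lambda\in\cL(m)$ for some $\varepsilon>0$. That is,
\begin{equation}\label{eq:facet}
\dd l_\delta(v)\ge\varepsilon\,|\dd l_\delta(t_\lambda)|\qquad\text{for every loop }\delta .
\end{equation}
Let $\nu$ be arc length on $I_0$, and let $w(\sigma)$ be the integral over $\sigma$ of the integrand in \eqref{eq:variation}. The mean of this integrand over $\lambda$ is zero. By the ergodic theorem, its average along some half-leaf is at most zero. Lemma \ref{lem:returns} and the shadowing estimate then give
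\[
\dd l_{\hat\sigma_k}(v)=w(\sigma_k)+O(\nu[\sigma_k])\le o(\lambda[\sigma_k]).
\]
This contradicts \eqref{eq:quake} and \eqref{eq:facet}. So $\lambda$ is a weighted curve, and that curve is unique by Fact \ref{fact:inj}. \qed

\section{One-holed tori}\label{sec:torus}

In this section we prove Proposition \ref{prop:torus}. Identify $\ML_0(\Sigma)$ with $\R^2/\{\pm1\}$, so that the interior curves are the primitive integer vectors. Two curves are \emph{neighbours} if they meet once, that is, if they form a basis of $\Z^2$. Write $\|\cdot\|$ and $\|\cdot\|'$ for length with respect to $m$ and $m'$. These are positive, continuous, homogeneous functions.

By Fact \ref{fact:inj}, the rays $\R_{>0}\,\dd l_\lambda$ for $\lambda\in\ML_0(\Sigma)\smallsetminus\{0\}$ form an embedded circle in the projectivized cotangent space. The rays of interior curves are dense in it. They are facet normals, so they lie on the boundary of the convex hull of the circle. Hence the circle is the boundary of a planar convex set. It has two one-sided tangents at the ray of each interior curve $\gamma$. These correspond to two planes in $T^*_m$ containing $\dd l_\gamma$. Fix a Euclidean norm on $T^*_m$, and let $\theta_\gamma$ be the angle between these planes.

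The next lemma is the analogue of the estimate in \cite{DLRT} for the flat sides of Thurston's unit ball; see also \cite{Gue}.

\begin{lemma}\label{lem:angle}
As $l_\gamma\to\infty$, we have $\log\sin\theta_\gamma=-l_\gamma+O(\log l_\gamma)$.
\end{lemma}

\begin{proof}
Put $l=l_\gamma$, $x=x_\gamma$ and $\mu=e^{l/2}$, and let $c$ be the trace of $\partial\Sigma$. By \eqref{eq:torus-rec}, the neighbours $\beta_n$ of $\gamma$ have traces
\[
x_{\beta_n}=a_+\mu^n+a_-\mu^{-n},\qquad a_+a_-=\frac{x^2+c-2}{x^2-4}.
\]
Denote classes in the Euclidean plane $T^*_m/\R\,\dd l$ by a bar, and put $\alpha_\pm=\overline{\dd\log a_\pm}$. Then $\overline{\dd\log x_{\beta_n}}\to\alpha_\pm$ as $n\to\pm\infty$, and
\begin{equation}\label{eq:sum}
\alpha_++\alpha_-=\frac{\overline{\dd c}}{x^2+c-2}.
\end{equation}

We first bound $\alpha_\pm$ from below. By the cosine formula, $|\alpha_\pm(t_\gamma)|=\frac12$. The same formula, applied to finitely many curves whose lengths are coordinates, gives $|t_\gamma|=O(l)$. Since $\dd c(t_\gamma)=0$, the distance from $\alpha_\pm$ to the line $\R\,\overline{\dd c}$ is at least a constant times $1/l$. In particular $\alpha_\pm\ne0$. The curves $\beta_n$ approach $\gamma$ from opposite sides as $n\to\pm\infty$, so $\theta_\gamma$ is the angle between the lines $\R\alpha_+$ and $\R\alpha_-$.

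For an upper bound, shift the index so that $a_-\le a_+\le\mu^2a_-$. This does not change $\alpha_\pm$. Since $a_+a_-$ is bounded, $x_{\beta_1}=O(\mu^2)$, and hence $|\dd\log x_{\beta_1}|=O(l)$. Moreover,
\[
\overline{\dd\log x_{\beta_1}}=(1-2s)\,\alpha_++s\,(\alpha_++\alpha_-),\qquad s=\frac{a_-}{\mu\,x_{\beta_1}}\le\frac1{1+\mu^2}.
\]
Together with \eqref{eq:sum}, this gives $|\alpha_\pm|=O(l)$.

Finally, the line $\R\,\dd c$ contains no ray of the circle, by Fact \ref{fact:inj}. By compactness, $|\overline{\dd c}|$ is bounded above and below independently of $\gamma$. So
\[
\sin\theta_\gamma=\frac{|\alpha_+\wedge\alpha_-|}{|\alpha_+||\alpha_-|}
=\frac1{x^2+c-2}\cdot\frac{|\alpha_+\wedge\overline{\dd c}|}{|\alpha_+||\alpha_-|},
\]
and the last factor lies between $l^{-C}$ and $l^{C}$ for some constant $C$. As $x^2\sim e^l$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
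The map $B^{-1}$ carries the circle of $m$ onto the circle of $m'$. It therefore defines a homeomorphism $\phi$ of the projective line that permutes the curves. A linear isomorphism changes the sine of the angle between two planes by a bounded factor. So Lemma \ref{lem:angle} gives
\begin{equation}\label{eq:coarse}
\|\phi(p)\|'=\|p\|+O\bigl(\log(2+\|p\|)\bigr)
\end{equation}
for every primitive vector $p$.

We claim that $\phi$ takes all but finitely many pairs of neighbours to neighbours. Let $p,q$ be neighbours with $L=\|p\|+\|q\|$ large. Their directions are close, and so are the directions of $p'=\phi(p)$ and $q'=\phi(q)$. Choose signs so that each pair makes an acute angle. By continuity,
\[
\|sp+tq\|=(1+o(1))\,(s\|p\|+t\|q\|)
\]
uniformly for $s,t\ge0$, and likewise for $p'$ and $q'$. Every curve strictly between $p$ and $q$ is a combination of them with positive integer coefficients. Its length is thus at least $(1-o(1))L$.

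If $p'$ and $q'$ were not neighbours, there would be an integer point $sp'+tq'$ with $0<s,t<1$. After replacing $(s,t)$ by $(1-s,1-t)$ if necessary, its length would be at most $(\frac12+o(1))L$. The primitive vector in its direction would lie strictly between $p'$ and $q'$ and would be no longer. Its preimage would contradict \eqref{eq:coarse}. This proves the claim.

Choose two neighbours that bound an arc $J$ so short that it contains no exceptional pair. By induction on the Farey subdivision of $J$, the map $\phi$ agrees on $J$ with an element of $\mathrm{PGL}_2(\Z)$. That element is induced by a homeomorphism of $\Sigma$, so after a change of marking we may assume that $\phi$ is the identity on $J$. By \eqref{eq:coarse}, homogeneity and continuity, $\|p\|'=\|p\|$ for all $p$ with direction in $J$.

The traces of three mutual neighbours are global coordinates on $\D(\Sigma)$. Choosing them in $J$ shows that $m'=m$. Now $\dd l_\lambda$ is an eigenvector of $B$ for every $\lambda$ with direction in $J$. The eigenvalue is continuous in $\lambda$, so it is a constant $\kappa>0$. The differentials of the three neighbours form a basis, and therefore $B=\kappa\,\mathrm{id}$.
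\end{proof}

\section{The lengthening order}\label{sec:order}

We now prove Theorem \ref{thm:order}. The aim is to show that $\Phi$ has an invertible derivative at a dense set of points, where Theorem \ref{thm:cone} applies.

The sets $\{z:p\prec z\prec q\}$ are open. They form a basis of the topology, because admissible vectors exist at every point and finitely many length functions embed $\D(\Pi)$. So $\Phi$ is a homeomorphism, it preserves $\preceq$, and both spaces have dimension $N$.

\subsection{Level sets of length functions}

\begin{lemma}\label{lem:split}
Let $\gamma$ be a spread curve and let $m\in\D(\Pi)$. There are a point $m_1$ with $l_\gamma(m_1)=l_\gamma(m)$ and neighbourhoods $U$ of $m$ and $U_1$ of $m_1$ such that $p\preceq q$ whenever $p\in U$, $q\in U_1$ and $l_\gamma(p)=l_\gamma(q)$.
\end{lemma}

\begin{proof}
By the proof of Proposition \ref{prop:faces}(1), $\ker\dd l_\gamma(m)$ has a basis consisting of strip deformations along arcs disjoint from $\gamma$. Extend them to smooth fields of strip deformations near $m$. Let $G(p,s)$ be the point obtained from $p$ by flowing along these fields in turn, for times $s_1,\dots,s_{N-1}$.

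For small $s$, the map $(p,s)\mapsto(p,G(p,s))$ is a local diffeomorphism into the manifold of pairs $(p,q)$ with $l_\gamma(p)=l_\gamma(q)$. If all the $s_i$ are positive, then $p\preceq G(p,s)$. Take $m_1=G(m,s)$ for such an $s$.
\end{proof}

\begin{lemma}\label{lem:levels}
For every spread curve $\gamma$ of $\Pi$ there is a unique curve $\gamma'$ of $\Pi'$ with the following property. Near every point, $l_{\gamma'}\circ\Phi=\eta\circ l_\gamma$ for some continuous, strictly increasing function $\eta$.
\end{lemma}

\begin{proof}
Take $m$, $U$ and $U_1$ as in Lemma \ref{lem:split}, and put $h=l_\gamma\circ\Phi^{-1}$. This function is continuous and strictly increasing for $\prec$. In a small chart there is a fixed open cone of admissible directions, so the level sets of $h$ are locally Lipschitz graphs. Fix $t$ close to $l_\gamma(m)$, and let $H$ and $H_1$ be the parts of $\{h=t\}$ in $\Phi(U)$ and $\Phi(U_1)$.

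\emph{The level sets are those of a lamination.}
If $p\in H$ and $q\in H_1$, then $p\preceq q$ but not $p\prec q$. By Fact \ref{fact:lam}, some nonzero $\lambda\in\ML(\Pi')$ satisfies $l_\lambda(p)=l_\lambda(q)$. Any such $\lambda$ has the property that $p$ maximizes $l_\lambda$ on $H$ and $q$ minimizes it on $H_1$.

By Rademacher's theorem, we can choose $p$ so that $H$ has a tangent hyperplane there. Then $\dd l_\lambda(p)$ vanishes on that hyperplane. By Fact \ref{fact:inj}, the projective class of $\lambda$ is the same for all $q\in H_1$. So $l_\lambda$ is constant on $H_1$, and $H_1$ is an open subset of a level set of $l_\lambda$. In particular $H_1$ is smooth.

Exchanging the roles of $H$ and $H_1$ now shows that, for every pair $(p,q)\in H\times H_1$, this $\lambda$ is the only lamination up to scale with $l_\lambda(p)=l_\lambda(q)$. So $l_\lambda$ is constant on $H$ as well. Each component of $\lambda$ satisfies the same equality, and hence $\lambda$ is connected.

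\emph{The lamination is a curve.}
Suppose not, and fix $p\in H$ and $q\in H_1$. Let $q_s$ be the earthquake of $q$ along $\lambda$ at time $s$. Then $q_s\in H_1$, and so $p\preceq q_s$, for $|s|\le\varepsilon$.

Choose $I_0$ as in Section \ref{sec:closing} for the metric $q$. In the metric $p$, choose a geodesic arc that crosses the corresponding leaves, and identify it with $I_0$ by a homeomorphism matching these leaves. Let $\nu$ be the sum of the two arc length measures. A return $\sigma$ has a length in each metric, measured along its leaf between the corresponding lifts of the arc. Let $w(\sigma)$ be its length in $q$ minus its length in $p$. The mean of $w$ is zero because $l_\lambda(q)=l_\lambda(p)$. Lemma \ref{lem:returns} and the closing lemma, applied in both metrics, give returns $\sigma_k$ with
\[
l_{\hat\sigma_k}(q)-l_{\hat\sigma_k}(p)=w(\sigma_k)+O(\nu[\sigma_k])\le o(\lambda[\sigma_k]).
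\]

The earthquake preserves the length of $\sigma_k$. It displaces the ends of $[\sigma_k]$ relative to each other by $O(\lambda[\sigma_k])$, which tends to zero. So for large $k$, inequality \eqref{eq:quake} holds at every $q_s$ with $|s|\le\varepsilon$. By continuity the derivative in \eqref{eq:quake} has constant sign along this path. For one of the two values $s=\pm\varepsilon$ we obtain
\[
l_{\hat\sigma_k}(q_s)\le l_{\hat\sigma_k}(q)-\tfrac{\varepsilon}{2}\,\lambda[\sigma_k]<l_{\hat\sigma_k}(p).
\]
This contradicts $p\preceq q_s$.

\emph{The curve is constant.}
By its uniqueness and the compactness of the space of projective laminations, the class of $\lambda$ depends continuously on $t$. It takes countably many values, so it is locally constant. Call the resulting curve $\gamma'$. Near $m$, the function $l_{\gamma'}\circ\Phi$ is constant on the level sets of $l_\gamma$ and strictly increasing for $\prec$. This gives $\eta$. By Fact \ref{fact:inj}, a curve is determined by any open piece of a level set of its length. So $\gamma'$ is unique and locally constant in $m$. Since $\D(\Pi)$ is connected, it does not depend on $m$.
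\end{proof}

\subsection{Regularity}
We need two properties of spread curves.

First, their lengths determine the metric and their differentials span every cotangent space. Indeed, interior spread curves are dense among the projective laminations in $\ML_0(\Pi)$, peripheral curves are spread when $r\ge2$, and Lemma \ref{lem:interior} covers the case $r=1$.

Second, the differential of a spread curve lies in the span of the differentials of the other spread curves. An interior one is a projective limit of other spread curves, obtained by Dehn twisting. For a peripheral one, this follows from Lemma \ref{lem:interior}.

\begin{lemma}\label{lem:bilip}
Every nonempty open set $O\subset\D(\Pi)$ contains a nonempty open subset on which $\Phi$ is bi-Lipschitz.
\end{lemma}

\begin{proof}
We shrink $O$ freely. Choose spread curves $\gamma_1,\dots,\gamma_N$ whose lengths $s_1,\dots,s_N$ are coordinates on $O$. By Lemma \ref{lem:levels}, $l_{\gamma_i'}\circ\Phi=\eta_i(s_i)$. The smooth map $(l_{\gamma_1'},\dots,l_{\gamma_N'})$ is therefore open on $\Phi(O)$. By Sard's theorem its Jacobian is nonzero somewhere, so we may take these lengths as coordinates on $\Phi(O)$. In these coordinates $\Phi$ is the product map $(\eta_1,\dots,\eta_N)$.

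Fix $i$. By the second property above, there is a spread curve $\delta\ne\gamma_i$ with $\partial_il_\delta\ne0$ at some point of $O$. By Fact \ref{fact:inj}, we also have $\partial_jl_\delta\neq0$ there for some $j\ne i$. Shrink $O$ so that both derivatives are bounded away from zero. By Lemma \ref{lem:levels}, neither $\partial_il_{\delta'}$ nor $\partial_jl_{\delta'}$ vanishes identically on an open subset of $\Phi(O)$. So we may assume that they too are bounded away from zero.

Fix all coordinates except $s_i$ and $s_j$. The map $\Phi$ carries level curves of $l_\delta$ to level curves of $l_{\delta'}$. Along such a curve, the increments of $s_i$ and $s_j$ are uniformly comparable, and so are the increments of $\eta_i$ and $\eta_j$.

The monotone function $\eta_j$ has a finite derivative at some point $s_j^0$. Using the level curve through $(s_i,s_j^0)$, we obtain a bound on the upper derivative of $\eta_i$ at $s_i$ that is independent of $s_i$. Hence $\eta_i$ is Lipschitz. The same argument, at a point where $\eta_j^{-1}$ has a finite derivative, shows that $\eta_i^{-1}$ is Lipschitz. Repeat this for each $i$.
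\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemma \ref{lem:bilip} and Rademacher's theorem, $\Phi$ has an invertible derivative at a dense set of points $m$. At such a point $\Phi^{-1}$ is differentiable as well. Both maps preserve $\prec$, so $\dd\Phi$ carries $\cL(m)$ onto $\cL(\Phi(m))$. By Theorem \ref{thm:cone}, $\Phi(m)=\varphi_*(m)$ for some homeomorphism $\varphi:\Pi\to\Pi'$.

For each mapping class $\varphi$, let $Z_\varphi$ be the closed set on which $\Phi=\varphi_*$. The mapping class group acts properly discontinuously, so these sets form a locally finite family. Their union is closed and dense, and hence is all of $\D(\Pi)$. The union of their interiors is therefore dense.

If $Z_\varphi$ has nonempty interior, then the uniqueness in Lemma \ref{lem:levels} gives $\varphi(\gamma)=\gamma'$ for every spread curve $\gamma$. The lengths of spread curves determine the metric, so all such $\varphi$ induce the same map $\varphi_*$. Thus $\Phi=\varphi_*$ on a dense set, and by continuity everywhere.
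\end{proof}

\appendix

\section{Trace identities}\label{app:traces}

The identities \eqref{eq:torus} and \eqref{eq:sphere} are classical; see \cite{Gol}. In a one-holed torus or a four-holed sphere, call two interior curves \emph{neighbours} if they meet once or twice, respectively. Two neighbours $\beta,\gamma$ have exactly two common neighbours $\delta,\delta'$. The neighbours of $\gamma$ form a sequence $(\beta_n)_{n\in\Z}$ in which consecutive terms are neighbours. Put $\mu=e^{l_\gamma/2}$, so that $x_\gamma=\mu+\mu^{-1}$.

\paragraph{One-holed tori.} If $c$ is the boundary trace, then
\begin{equation}\label{eq:torus}
x_\delta+x_{\delta'}=x_\beta x_\gamma,\qquad x_\beta x_\gamma x_\delta=x_\beta^2+x_\gamma^2+x_\delta^2+c-2 .
\end{equation}
The first identity is a linear recurrence for $x_{\beta_n}$. Solving it and substituting in the second gives
\begin{equation}\label{eq:torus-rec}
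x_{\beta_n}=a_+\mu^n+a_-\mu^{-n},\qquad a_+a_-=\frac{x_\gamma^2+c-2}{x_\gamma^2-4}.
\end{equation}

\paragraph{Four-holed spheres.} Let $c_1,\dots,c_4$ be the boundary curves. If $\delta$ separates $c_1,c_2$ from $c_3,c_4$, put $P_\delta=x_{c_1}x_{c_2}+x_{c_3}x_{c_4}$. Then
\begin{equation}\label{eq:sphere}
x_\delta+x_{\delta'}=x_\beta x_\gamma-P_\delta .
\end{equation}
The function $P_{\beta_n}$ depends only on the parity of $n$, and solving the recurrence gives
\begin{equation}\label{eq:sphere-rec}
x_{\beta_n}=a_+\mu^n+a_-\mu^{-n}+e_n,\qquad e_n=\frac{x_\gamma P_{\beta_{n+1}}+2P_{\beta_n}}{x_\gamma^2-4}.
\end{equation}
In both cases $a_\pm>0$, because $x_{\beta_n}\to\infty$ as $n\to\pm\infty$.

\begin{lemma}\label{lem:interior}
Suppose that $\Pi$ is not of type $(0,3)$ or $(0,4)$.
\begin{enumerate}
\item If the type is not $(1,2)$, the lengths of the interior curves determine the metric, and their differentials span every cotangent space.
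\item In type $(1,2)$, with boundary curves $c_1,c_2$, these lengths determine the metric up to the hyperelliptic involution. The span of their differentials always contains $\dd x_{c_1}+\dd x_{c_2}$, and it is the whole cotangent space if $l_{c_1}\ne l_{c_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lengths of all curves determine the metric, and their differentials span. For (1), it therefore suffices to express the trace of a boundary curve $c_1$ as a rational function of interior traces, regular at the given metric. In type $(1,1)$ this is \eqref{eq:torus}. In the other types we use that, by \eqref{eq:sphere}, the three sums $P_\delta$ of any essential four-holed sphere in $\Pi$ are polynomials in interior traces.

Suppose that $g=0$ and $r\ge5$. Take a four-holed sphere bounded by peripheral curves $c_1,c_2,c_3$ and an interior curve $c_4$. There are two choices of $c_4$ with different lengths. Subtracting the two values of $x_{c_2}x_{c_3}+x_{c_1}x_{c_4}$ gives $x_{c_1}$.

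Suppose that $g\ge1$. Take a two-holed torus bounded by $c_1$ and another curve $c_2$, and cut it along a nonseparating curve $\beta$. The sums for the resulting four-holed sphere are
\[
x_\beta(x_{c_1}+x_{c_2})\qquad\text{and}\qquad x_{c_1}x_{c_2}+x_\beta^2 .
\]
If the type is not $(1,2)$, then $c_2$ is interior, and the first sum gives $x_{c_1}$. In type $(1,2)$ we obtain the sum and the product of $x_{c_1}$ and $x_{c_2}$. The hyperelliptic involution exchanges $c_1$ with $c_2$ and fixes every interior curve, so (2) follows.
\end{proof}

\section{The two exceptions}\label{app:exceptions}

\paragraph{The three-holed sphere.}
The boundary lengths are global coordinates. By Fact \ref{fact:lam}, $\Lambda(m)$ is the positive octant for every $m$, and $\prec$ is the coordinatewise strict order. Both main theorems fail.

\paragraph{The four-holed sphere.}
The mapping classes that fix every interior curve form a Klein four-group, which acts on the boundary curves by double transpositions. Choose $m$ with $l_{c_1}=l_{c_2}$ and $l_{c_3}=l_{c_4}$. The element $(12)(34)$ of this group fixes $m$ and splits $T_m$ into eigenspaces $T^+\oplus T^-$. The differentials of interior curves vanish on $T^-$, and
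\[
\dd l_{c_1}-\dd l_{c_2},\qquad \dd l_{c_3}-\dd l_{c_4}
\]
are coordinates on $T^-$.

Let $A$ be the identity on $T^+$, and let it change the sign of only the first coordinate on $T^-$. Then $A$ exchanges $\dd l_{c_1}$ with $\dd l_{c_2}$ and preserves the differential of every other curve. So it preserves $\Lambda(m)$. It is not a multiple of the differential of a mapping class, since that class would fix all interior curves and act on the boundary by a single transposition. Thus Theorem \ref{thm:cone} fails for this surface. We make no claim about Theorem \ref{thm:order} in this case.

\begin{thebibliography}{DGK2}

\bibitem[Ale]{Ale} A.~D. Alexandrov, \emph{A contribution to chronogeometry}, Canad. J. Math. 19 (1967).

\bibitem[DGK1]{DGK1} J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

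\bibitem[DGK2]{DGK2} J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Margulis spacetimes via the arc complex}, Invent. Math. 204 (2016).

\bibitem[DLRT]{DLRT} D.~Dumas, A.~Lenzhen, K.~Rafi, J.~Tao, \emph{Coarse and fine geometry of the Thurston metric}, Forum Math. Sigma 8 (2020).

\bibitem[Gol]{Gol} W.~M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller Theory, Vol.~II, EMS, 2009.

\bibitem[GLM]{GLM} W.~M. Goldman, F.~Labourie, G.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009).

\bibitem[Gu\'e]{Gue} F.~Gu\'eritaud, \emph{Lengthening deformations of singular hyperbolic tori}, arXiv:1506.05654.

\bibitem[GK]{GK} F.~Gu\'eritaud, F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

\bibitem[GP]{GP} F.~Gu\'eritaud, P.~Panda, \emph{Polyhedral realisations of finite arc complexes using strip deformations}, arXiv:2505.01285.

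\bibitem[HOP]{HOP} Y.~Huang, K.~Ohshika, A.~Papadopoulos, \emph{The infinitesimal and global Thurston geometry of Teichm\"uller space}, arXiv:2111.13381.

\bibitem[Ker1]{Ker1} S.~P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem[Ker2]{Ker2} S.~P. Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv. 60 (1985).

\bibitem[Ker3]{Ker3} S.~P. Kerckhoff, \emph{Lines of minima in Teichm\"uller space}, Duke Math. J. 65 (1992).

\bibitem[Kor]{Kor} M.~Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999).

\bibitem[Luo]{Luo} F.~Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000).

\bibitem[OP]{OP} K.~Ohshika, A.~Papadopoulos, \emph{The combinatorial structure of the unit tangent spheres and cotangent spheres of Teichm\"uller space with Thurston's Finsler metric}, arXiv:2605.26777.

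\bibitem[Pan]{Pan} H.~Pan, \emph{Local rigidity of the Teichm\"uller space with the Thurston metric}, Sci. China Math. 66 (2023).

\bibitem[Roy]{Roy} H.~L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Studies 66, Princeton, 1971.

\bibitem[Sch]{Sch} P.~Schmutz Schaller, \emph{Mapping class groups of hyperbolic surfaces and automorphism groups of graphs}, Compositio Math. 122 (2000).

\bibitem[Thu]{Thu} W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Wal]{Wal} C.~Walsh, \emph{The horoboundary and isometry group of Thurston's Lipschitz metric}, Handbook of Teichm\"uller Theory, Vol.~IV, EMS, 2014.

\bibitem[Zee]{Zee} E.~C. Zeeman, \emph{Causality implies the Lorentz group}, J. Math. Phys. 5 (1964).

\end{thebibliography}

\end{document}
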